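\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Hopf-Ruled Associative Submanifolds: \\ A Short Proof of the Correspondence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ball and Madnick showed that the Hopf-ruled associative $3$-folds of a compact squashed $3$-Sasakian $7$-manifold correspond to pseudo-holomorphic curves in $Z \times S^2$, where $Z$ is the twistor space. We give a short proof of their theorem that uses no moving frames or structure equations. A Hopf-ruled $3$-fold is parametrized by the $\Sp(1)$-action, and the correspondence is read off from the first derivative of this parametrization at two points of each circle.
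\end{abstract}

\tableofcontents

\section{Introduction}

In a $7$-manifold with a $\G_2$-structure $\varphi$, the $3$-dimensional submanifolds on which $\varphi$ restricts to the volume form are called \emph{associative $3$-folds} \cite{HL}. One way to find them is to ask that they be ruled by geodesics. This was done in $\R^7$ by Lotay \cite{Lotay05}, following Joyce's work on special Lagrangians \cite{Joyce}, in the round $7$-sphere by Fox \cite{Fox} and Lotay \cite{Lotay12}, and in squashed $3$-Sasakian manifolds by Ball and Madnick \cite{BM}. In this note, we give a new proof of the main theorem of \cite{BM}.

Let $(M^7,g)$ be compact and \emph{$3$-Sasakian}, so that the cone $(\R^+ \times M, dr^2 + r^2g)$ is hyperk\"ahler, with complex structures $I_1$, $I_2$, $I_3 = I_1I_2$. On $M = \{r = 1\}$, the Reeb fields $A_\ell = I_\ell(r\partial_r)$ span a distribution $\mathsf{A}$, whose orthogonal complement we call $\mathsf{C}$. Let $\alpha_\ell = g(A_\ell, \cdot)$, and let $\Omega_\ell$ be the $2$-form $g(I_\ell\,\cdot, \cdot)$ on $\mathsf{C}$, extended by zero on $\mathsf{A}$. For $a,b > 0$, the \emph{squashed} $\G_2$-structure and its metric are
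\begin{equation} \label{eq:phi}
\varphi_{a,b} = a^3\,\alpha_1 \wedge \alpha_2 \wedge \alpha_3 - ab^2 \sum_{\ell} \alpha_\ell \wedge \Omega_\ell, \qquad g_{a,b} = a^2 g|_{\mathsf{A}} + b^2 g|_{\mathsf{C}}.
\end{equation}
The distribution $\mathsf{A}$ is integrable. Its leaves are the \emph{canonical leaves}, and they form a $4$-orbifold $X$ with twistor space $\tau \colon Z \to X$.

A \emph{Hopf circle} is an orbit of one of the fields $A_w = \sum w_\ell A_\ell$ with $w \in S^2$, and a $3$-fold is \emph{Hopf-ruled} if it fibers smoothly over a surface with Hopf circles as fibers. The oriented Hopf circles are parametrized by $Z \times S^2$, so a surface $\Sigma \subset Z \times S^2$ sweeps out a set $\Gamma(\Sigma) \subset M$. Let $J$ be the product of the nearly-K\"ahler almost-complex structure of $Z$ and the complex structure of $S^2$.

\begin{thm}[Correspondence Theorem, {\cite[Theorem 1.1]{BM}}] \label{thm:main}
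Let $M$ be a compact $3$-Sasakian $7$-manifold, equipped with $\varphi_{a,b}$ for some $a,b > 0$.
\begin{enumerate}[label=(\alph*)]
\item If $N$ is a Hopf-ruled associative $3$-fold, then each circle of the ruling has a neighborhood in $N$ of the form $\Gamma(\Sigma)$, where $\Sigma \subset Z \times S^2$ is a $J$-holomorphic curve.
\item Let $\Sigma \subset Z \times S^2$ be a $J$-holomorphic curve, and let $D \subset \Sigma$ be the set of points at which it is tangent to the $(S^2 \times S^2)$-fibers of $Z \times S^2 \to X$.
\begin{enumerate}[label=\arabic*.]
\item If no fiber contains $\Sigma$, then $D$ is discrete and $\Gamma(\Sigma - D)$ is a Hopf-ruled associative $3$-fold.
\item If some fiber contains $\Sigma$, then some canonical leaf contains $\Gamma(\Sigma)$.
\end{enumerate}
\end{enumerate}
\end{thm}

The description of $D$ is also from \cite{BM}. The case of constant $w$ in the squashed $7$-sphere goes back to Kawai \cite[Proposition 4.9]{Kawai}.

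To our knowledge, the proof in \cite{BM} is the only previous one. It derives the structure equations of a $13$-dimensional $\SO(4)$-coframe bundle and builds an adapted frame bundle for each direction of the correspondence. Part (a) is then obtained by differentiating the associative condition, and part (b) by exhibiting a holomorphic section of a vector bundle with its Koszul--Malgrange structure.

We replace this apparatus by one application of the product rule, equation (\ref{eq:dF}). Our analytic input is the classical similarity principle, whose short proof is included. The argument also covers a degenerate case of (a) that \cite{BM} passes over (Remark \ref{rmk:leaf}), and it works in every dimension $4d+3$ (Remark \ref{rmk:higher}).

Background is collected in \S\ref{sec:prelim} and \S\ref{sec:squashed}. Theorem \ref{thm:main} is proved in \S\ref{sec:assoc}, and \S\ref{sec:compact} recovers the construction of compact examples.

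\subsection{Discussion: A Geometric View of the Proof}

Let $(f,w)$ be a surface in $Z \times S^2$, and follow one of its circles with parameter $t$. After translating by $\Sp(1)$, the tangent plane of the ruled $3$-fold is spanned by $A_1$ and the image of a linear map which is, in effect,
$$L_t = df + e^{-2it}\,dw.$$
The plane is associative exactly when the image of $L_t$ is a complex line. If $f$ and $w$ are holomorphic, then $L_t$ is complex-linear. Conversely, the horizontal part of $L_t$ does not depend on $t$, so where it is non-zero it forces all the $L_t$ to be complex-linear for a single complex structure. Adding and subtracting $L_0$ and $L_{\pi/2}$ then shows that $f$ and $w$ are holomorphic.

The idea of studying an explicit parametrization as the ruling parameter varies is taken from the Euclidean theory \cite{Joyce, Lotay05}.

\subsection{Terminology}

(1) Submanifolds are immersed, so a fiber of a ruling may cover its Hopf circle several times. A $3$-fold is associative if $\varphi_{a,b}|_N = \pm\vol_N$; it is then oriented by $\varphi_{a,b}$.

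(2) A \emph{$J$-holomorphic curve} is a connected immersed surface with $J$-invariant tangent planes, and carries the induced complex structure.

(3) Tangent spaces of orbifolds are taken in uniformizing charts. If $\Sigma$ is itself allowed to have cone points, the proof applies on its uniformizing disks, and the cone points are added to $D$.

\section{Preliminaries} \label{sec:prelim}

\subsection{$3$-Sasakian $7$-Manifolds}

We recall some standard facts \cite[Chapter 13]{BG}. Identify $\R^3$ with $\mathrm{Im}\,\HH = \mathrm{span}(i,j,k)$, and write $I_\xi = \sum \xi_\ell I_\ell$ and $A_\xi = \sum \xi_\ell A_\ell$. On the cone we have $\nabla(r\partial_r) = \Id$, and so $\nabla A_\xi = I_\xi$. Hence the $A_\xi$ are Killing fields with $[A_\xi, A_\eta] = -A_{[\xi,\eta]}$ and $\mathcal{L}_{A_\xi}I_\eta = -I_{[\xi,\eta]}$. Since $M$ is compact, they integrate to an isometric left action of the unit quaternions $\Sp(1)$, for which $e^{t\xi}$ is the flow of $A_\xi$ and
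\begin{equation} \label{eq:equiv}
q_*A_\xi = A_{q\xi q^{-1}}, \qquad q_* I_\xi\, q_*^{-1} = I_{q \xi q^{-1}}.
\end{equation}
The orbits are the canonical leaves, so $X = M/\Sp(1)$.

The twistor space is the quotient $p \colon M \to Z$ by the circle $\{e^{it}\}$. The map $p_*$ identifies $TZ$ with
$$\mathsf{E} := A_1^\perp = \mathsf{V} \oplus \mathsf{C}, \qquad \mathsf{V} := \mathrm{span}(A_2, A_3),$$
and the summands $\mathsf{V}$ and $\mathsf{C}$ are the vertical and horizontal spaces of $\tau$. The integrable complex structure of $Z$ is induced by $I_1$. The nearly-K\"ahler one, due to Eells and Salamon \cite{ES}, reverses the sign on one summand. With the sign convention of \cite{BM}, it is induced by
$$K := I_1|_{\mathsf{V}} \oplus (-I_1)|_{\mathsf{C}}.$$
\emph{From now on, $\mathsf{E}$, $\mathsf{V}$ and $\mathsf{C}$ are complex vector bundles on which $i$ acts by $K$.} Since $KA_2 = A_3$ and $ij = k$, we have
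\begin{equation} \label{eq:V}
A_{\zeta j} = \zeta A_2 \qquad \text{for } \zeta \in \C = \mathrm{span}(1,i).
\end{equation}

\subsection{The Similarity Principle}

The following lemma goes back to Carleman. The proof is the standard one; compare \cite[\S 2]{FHS}.

\begin{lem} \label{lem:carleman}
Let $y$ be a smooth $\C^d$-valued function near $0 \in \C$ with $|y_{\bar z}| \leq C|y|$. Then, on a small disk about $0$, the function $y$ has the same zeros as a holomorphic $\C^d$-valued function.
\end{lem}

\begin{proof}
Define a matrix function by $B = y_{\bar z}\,y^*/|y|^2$ where $y \neq 0$, and $B = 0$ elsewhere. Then $y_{\bar z} = By$ and $\Vert B \Vert_\infty \leq C$. On the disk $\Delta$ of radius $\epsilon$, the Cauchy transform $Pu = \frac{1}{\pi z} * (1_\Delta u)$ takes bounded functions to continuous ones, and satisfies $\Vert Pu \Vert_\infty \leq 4\epsilon \Vert u \Vert_\infty$ and $(Pu)_{\bar z} = u$ weakly. For small $\epsilon$, the contraction principle therefore gives a continuous solution of $H = \Id - P(HB)$ with $\Vert H - \Id \Vert_\infty < 1$. Then $H$ is invertible and $(Hy)_{\bar z} = -HBy + HBy = 0$ weakly, so $Hy$ is holomorphic by Weyl's lemma.
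\end{proof}

\section{Squashed $3$-Sasakian $7$-Manifolds} \label{sec:squashed}

\subsection{Associative $3$-Planes}

By (\ref{eq:equiv}), an element of $\Sp(1)$ rotates the triples $(\alpha_\ell)$ and $(\Omega_\ell)$ by the same matrix in $\SO(3)$. Hence $\Sp(1)$ preserves $\varphi_{a,b}$ and $g_{a,b}$. The only other fact we need about $\varphi_{a,b}$ is the following case of a familiar property of cross products \cite{HL}.

\begin{lem} \label{lem:planes}
Let $\Pi \subset \mathsf{E}_m$ be a real $2$-plane. Then $\R A_1 \oplus \Pi$ is associative if and only if $\Pi$ is a complex line.
\end{lem}

\begin{proof}
The vector $e_1 = A_1/a$ has unit length for $g_{a,b}$. By (\ref{eq:phi}), on $\mathsf{E}$ we have
$$\varphi_{a,b}(e_1, \cdot, \cdot) = a^2\,\alpha_2 \wedge \alpha_3 - b^2\,\Omega_1 = g_{a,b}(K\cdot, \cdot).$$
For a $g_{a,b}$-orthonormal basis $e_2, e_3$ of $\Pi$, it follows that $\varphi_{a,b}(e_1,e_2,e_3) = \pm 1$ if and only if $Ke_2 = \pm e_3$.
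\end{proof}

\subsection{The Space of Hopf Circles}

Each $w \in S^2$ can be written as $w = qiq^{-1}$, with $q \in \Sp(1)$ unique up to right multiplication by $e^{it}$. Thus $p_w(m) := p(q^{-1}m)$ is well-defined, and the fibers of $p_w \colon M \to Z$ are the orbits of $A_w$. The map $(m,w) \mapsto (p_w(m), w)$ therefore identifies $Z \times S^2$ with the space of oriented Hopf circles, which is the quotient of $M \times S^2$ by the circle action $(m,w) \mapsto (e^{tw}m, w)$. The complex structure of $S^2$ at $w$ is left multiplication by $w$. This fixes $J$.

A map $(f,w)$ from a surface $\Sigma$ to the quotient orbifold $Z \times S^2$ comes with a pulled-back circle bundle $N_\Sigma \to \Sigma$ and an equivariant map $N_\Sigma \to M \times S^2$. By definition, $\Gamma(\Sigma)$ is the image of $N_\Sigma \to M$.

Over a disk $U \subset \Sigma$, take a section of $N_\Sigma$, and let $(m,w) \colon U \to M \times S^2$ be its image. Choose a smooth $q \colon U \to \Sp(1)$ with $w = qiq^{-1}$, and put $n = q^{-1}m$. Then
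\begin{equation} \label{eq:F}
f = p \circ n, \qquad w = qiq^{-1}, \qquad F(x,t) := e^{tw(x)}m(x) = q(x)\,e^{it}\,n(x),
\end{equation}
where $F$ is the map $N_\Sigma \to M$ over $U$. Conversely, any smooth maps $n \colon U \to M$ and $q \colon U \to \Sp(1)$ define $f$, $w$ and $F$ by (\ref{eq:F}).

\section{Associatives in Squashed $3$-Sasakian $7$-Manifolds} \label{sec:assoc}

\subsection{Hopf-Ruled $3$-folds}

Let $n$ and $q$ be as in (\ref{eq:F}). Write $\nu$ for the $\mathsf{E}$-component of $dn$, and $\theta$ for its $\mathsf{C}$-component. Write
$$q^{-1}dq = c\,i + \rho\,j,$$
where $c$ is a real $1$-form and $\rho$ is a complex $1$-form. For $t \in \R$, define the real-linear map
$$L_t := \nu + e^{-2it}\rho\,A_2 \colon T_xU \to \mathsf{E}_{n(x)}.$$
Note that \emph{the $\mathsf{C}$-component of $L_t$ is $\theta$ for every $t$}.

\begin{prop} \label{prop:key} ${}$
\begin{enumerate}[label=(\alph*)]
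\item For a given complex structure on $U$, the map $(f,w)$ is $J$-holomorphic if and only if $\nu$ and $\rho$ are complex-linear.
\item The map $F$ is an immersion at $(x,t)$ if and only if $L_t$ is injective on $T_xU$. In that case, its tangent plane is associative if and only if $L_t(T_xU)$ is a complex line.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $df = p_*\nu$ and $dw = q\,[q^{-1}dq, i]\,q^{-1} = -2\,q\,(i\rho j)\,q^{-1}$. Multiplying $\rho$ by $i$ multiplies the last expression on the left by $w$.

(b) Put $\gamma = qe^{it}$. Since $je^{it} = e^{-it}j$, we have $\gamma^{-1}d\gamma = (dt + c)\,i + e^{-2it}\rho\,j$. The product rule for $F = \gamma n$, together with (\ref{eq:V}), gives
\begin{equation} \label{eq:dF}
\gamma_*^{-1}\,dF = dn + A_{\gamma^{-1}d\gamma} = (dt + c + n^*\alpha_1)\,A_1 + L_t.
\end{equation}
So the image of $dF$ is $\gamma_*\big(\R A_1 \oplus L_t(T_xU)\big)$. Since $\gamma$ preserves $\varphi_{a,b}$, Lemma \ref{lem:planes} applies.
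\end{proof}

\begin{lem} \label{lem:zeros}
Let $U$ be a connected Riemann surface, and let $n \colon U \to M$ be a smooth map for which $\theta$ is complex-linear. Then either $\theta \equiv 0$ or the zeros of $\theta$ are isolated.
\end{lem}

\begin{proof}
Composing the projection $TM \to \mathsf{C}$ with a local complex trivialization of $\mathsf{C}$ gives a $\C^2$-valued $1$-form $\beta$ with kernel $\mathsf{A}$. In a holomorphic coordinate on $U$, the hypothesis says that $n^*\beta = y\,dz$, where $y$ has the same zeros as $\theta$. Because $\mathsf{A}$ is integrable, $d\beta$ lies in the ideal generated by the components of $\beta$ and $\bar\beta$. Pulling back by $n$ gives $|y_{\bar z}| \leq C|y|$ locally. By Lemma \ref{lem:carleman}, each zero of $\theta$ is either isolated or interior to the zero set. The set of non-isolated zeros is thus open and closed.
\end{proof}

\subsection{Hopf-Ruled Associatives: Correspondence Theorem}

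\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $u \colon N \to M$ be an associative immersion with a Hopf ruling $N \to S$, and fix $x_0 \in S$. Over a disk $U \ni x_0$, choose a section $s$ and a vector field $V$ tangent to the fibers with $|u_*V|_g = 1$. Put $m = u \circ s$. Then $u_*V = A_{w(x)}$ along the fiber over $x$, for a smooth map $w \colon U \to S^2$. Define $q$, $n$, $f$ and $F$ as in (\ref{eq:F}).

Flowing $s$ along $V$ gives a local diffeomorphism of $U \times \R$ onto $N|_U$, whose composition with $u$ is $F$. So $F$ is an associative immersion with image $u(N|_U)$. By Proposition \ref{prop:key}(b), every $L_t$ is an isomorphism onto a complex line. In particular, $(f,w)$ is an immersion, since $\nu$ and $\rho$ have no common kernel.

Give $U$ the complex structure that makes $L_0$ complex-linear. Then $\theta$, being the $\mathsf{C}$-component of $L_0$, is complex-linear. By Lemma \ref{lem:zeros}, there are two cases.

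\emph{Case 1: The zeros of $\theta$ are isolated.} At a point where $\theta \neq 0$, the projection to $\mathsf{C}$ restricts to a non-zero, hence injective, complex-linear map on the complex line $L_{\pi/2}(T_xU)$. Its composition with $L_{\pi/2}$ is the complex-linear map $\theta$, so $L_{\pi/2}$ is complex-linear. Therefore
$$\nu = \tfrac{1}{2}(L_0 + L_{\pi/2}) \qquad \text{and} \qquad \rho A_2 = \tfrac{1}{2}(L_0 - L_{\pi/2})$$
are complex-linear wherever $\theta \neq 0$, and so on all of $U$ by continuity. By Proposition \ref{prop:key}(a), the surface $\Sigma = (f,w)(U)$ is $J$-holomorphic, and $u(N|_U) = \Gamma(\Sigma)$.

\emph{Case 2: $\theta \equiv 0$.} Now $n$ is tangent to $\mathsf{A}$, so $u(N|_U)$ is an open subset of one canonical leaf. We rule this leaf instead by the orbits of $A_{w_0}$, where $w_0 = w(x_0)$. The map $p_{w_0}$ sends the leaf onto a fiber of $\tau$, which is pseudo-holomorphic because $\mathsf{V}$ is $K$-invariant. Let $\Sigma'$ be a small disk about $f(x_0)$ in this fiber. Then $\Sigma = \Sigma' \times \{w_0\}$ is $J$-holomorphic, and $\Gamma(\Sigma) = p_{w_0}^{-1}(\Sigma')$ is a neighborhood in $u(N|_U)$ of the circle over $x_0$.

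\medskip

(b) Describe $\Sigma$ locally by (\ref{eq:F}). The point $F(x,t)$ lies in the $\Sp(1)$-orbit of $n(x)$, which is the canonical leaf over $\tau(f(x))$. This proves statement 2.

For statement 1, note that $p_*\theta$ is the horizontal part of $df$, so $D$ is the zero set of $\theta$. By Proposition \ref{prop:key}(a), the forms $\nu$ and $\rho$ are complex-linear, and hence so are $\theta$ and every $L_t$. Lemma \ref{lem:zeros} and the connectedness of $\Sigma$ show that $D$ is discrete or $D = \Sigma$. In the latter case $\tau \circ f$ is constant, which is excluded.

On $\Sigma - D$, each $L_t$ is complex-linear with non-zero $\mathsf{C}$-component, so it is an isomorphism onto a complex line. By Proposition \ref{prop:key}(b), the map $N_{\Sigma - D} \to M$ is an associative immersion. It is Hopf-ruled by $N_{\Sigma - D} \to \Sigma - D$.
\end{proof}

\begin{rmk} \label{rmk:leaf}
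The change of ruling in Case 2 cannot be avoided. Take $M = S^7$, let $f \colon S^2 \to \CP^3$ be the inclusion of a twistor fiber, and let $w \colon S^2 \to S^2$ be non-constant and $C^1$-close to a constant. Then each $L_t$ is an isomorphism onto $\mathsf{V}$, so $(f,w)$ rules a canonical leaf; this is one of the great circle fibrations of Gluck and Warner \cite{GW}. But $w$ is non-constant of degree zero, so $(f,w)$ is not $J$-holomorphic.

The argument in \cite[\S 4.4]{BM} concludes that the given ruling is always $J$-holomorphic, and its last step tacitly uses $\theta \neq 0$. As Case 2 shows, the statement of the theorem is unaffected. Affine planes are exceptional in the same way in \cite[Proposition 5.4]{Joyce} and \cite[Proposition 6.6]{Lotay05}.
\end{rmk}

\begin{rmk}
In \cite[\S 3.3.2]{BM}, the structure $J$ is specified by $(1,0)$-forms $\pi_1, \ldots, \pi_4$ on the coframe bundle. In the frames at $qn$ that begin with $q_*A_1, q_*A_2, q_*A_3$, the forms $\pi_1$, $(\pi_2,\pi_3)$ and $\pi_4$ are, up to constant factors, the $\mathsf{V}$-component of $L_0$, the form $\theta$, and the form $\rho$. By Proposition \ref{prop:key}(a), the two definitions of $J$ agree.
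\end{rmk}

\begin{rmk} \label{rmk:higher}
The rank of $\mathsf{C}$ played no role. Theorem \ref{thm:main} therefore holds, with the same proof, in every compact $3$-Sasakian $(4d+3)$-manifold, for the $3$-folds satisfying $\varphi_{a,b}|_N = \pm\vol_N$ with $\varphi_{a,b}$ as in (\ref{eq:phi}). An extension of this kind was anticipated in \cite[\S 4.4]{BM}. For calibrated geometry in these dimensions, see \cite{AKM}.
\end{rmk}

\section{Construction of Compact Associatives} \label{sec:compact}

The compact examples of \cite{BM} come from the following consequence of the theorem.

\begin{cor}[\cite{BM}] \label{cor:compact}
Let $f \colon \Sigma \to Z$ be a horizontal pseudo-holomorphic immersion of a compact Riemann surface, and let $w \colon \Sigma \to S^2$ be holomorphic. Then $N_\Sigma \to M$ is a compact associative $3$-fold for every $a,b > 0$. If $w$ is non-constant, it is not of the form $p_{w_0}^{-1}(\Sigma')$ for any $w_0 \in S^2$ and $\Sigma' \subset Z$.
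\end{cor}

\begin{proof}
Here $\theta$ is injective everywhere, so $D$ is empty and Theorem \ref{thm:main}(b) applies. By (\ref{eq:dF}), the tangent plane at $F(x,t)$ meets $\mathsf{A}$ exactly in the line spanned by $\gamma_*A_1 = A_{w(x)}$. Thus $A_{w_0}$ can be everywhere tangent only if $w \equiv \pm w_0$.
\end{proof}

Horizontal curves of every genus are provided in $\CP^3$ by Bryant \cite{Bryant}, and in $\SU(3)/\mathrm{T}^2$ by lifting immersed plane curves, as in \cite[\S 5.2]{BM}. With these as input, Corollary \ref{cor:compact} gives the associatives of \cite[Theorems 1.2 and 1.3]{BM} in $S^7$ and in the Aloff--Wallach space $N_{1,1}$.

\end{document}
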